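\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,tikz-cd,mathpazo,enumitem,hyperref}
\setlist[enumerate]{noitemsep,label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\HZ}{H\underline{\mathbb{Z}}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Perf}{\mathrm{Perf}}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Ann}{Ann}
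\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Spec}{Spec}

\title{The Galois-equivariant $K$-theory of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Vogeli split the $RO(G)$-graded $K$-groups of an extension of finite fields into nonequivariant $K$-groups and the coefficients of $\HZ$. We prove that such a splitting holds for a finite Galois extension $L/F$ of arbitrary fields exactly when the $G$-module $L^\times$ is cohomologically trivial. This is the first of a sequence of results indexed by motivic weight. The second covers nonarchimedean local fields, and extensions of global fields unramified at the real places. With no hypothesis on the fields, we compute the geometric fixed points for every cyclic extension, and all $RO(G)$-graded $K$-groups for every Galois extension of odd prime degree. The new terms are Milnor $K$-groups modulo norms.

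\medskip\noindent\textbf{MSC 2020}: 19D50 (Primary), 19D45, 19E15, 55P91, 55Q91 (Secondary)
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Algebraic $K$-theory does not satisfy Galois descent. If $L/F$ is a finite Galois extension of fields with group $G$, then $K(F)$ usually differs from the homotopy fixed points of $K(L)$. Equivariant algebraic $K$-theory, constructed by Merling \cite{Mer} and by Barwick, Glasman and Shah \cite{Bar,BGS}, keeps track of the difference. It produces a genuine $G$-spectrum $K_G(L)$ with $H$-fixed points $K(L^H)$, and hence a group $\pi^G_VK_G(L)$ for each virtual real representation $V$ of $G$.

Few of these groups are known. Elmanto and Zhang relate certain equivariant $K$-groups to Artin $L$-functions \cite{EZ}. For finite fields, Chan and Vogeli \cite{CV} reduce all $RO(G)$-graded groups to those of the Eilenberg--MacLane spectrum $\HZ$, which D.~Zhang has since determined for every cyclic group \cite{Zha}. The argument of \cite{CV} rests on Quillen's computation for finite fields, and its authors propose chromatic localization as a way to reach other extensions. In this paper we treat general fields without localizing.

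\subsection{Main results}

Throughout, $L/F$ is a finite Galois extension with group $G$, and $K=K_G(L)$. We write $|V|$ for the dimension of $V\in RO(G)$. If $V$ is not orientable, its determinant cuts out a quadratic extension $F_V/F$. Put
\[
K_n(F;V)=\begin{cases}K_n(F),& V\text{ orientable},\\ \pi_n\cofib\big(K(F)\to K(F_V)\big),&\text{otherwise.}\end{cases}
\]
Our first result identifies the exact range of validity of the main theorem of \cite{CV}.

\begin{introtheorem}[Corollary \ref{cor:A}]\label{A}
If the $G$-module $L^\times$ is cohomologically trivial, then for all $V\in RO(G)$,
\[
\pi^G_VK_G(L)\cong\begin{cases}K_{|V|}(F;V)\oplus\pi^G_V\HZ,&|V|>0,\\ \pi^G_V\HZ,&|V|\le0.\end{cases}
\]
Conversely, if the truncation $K_G(L)\to\HZ$ induces an isomorphism of Mackey functors in every degree $V$ with $|V|\le 0$, then $L^\times$ is cohomologically trivial.
\end{introtheorem}

The hypothesis holds for all extensions of a field of dimension at most one, such as $\bbF_q$, $\mathbb{C}(t)$, $\mathbb{C}((t))$ or $\mathbb{Q}^{\mathrm{ab}}$. In particular, every finite group occurs. For finite fields, $K_{|V|}(F;V)$ is the group $H^0(G;\pi^e_VK)$ that appears in \cite{CV}. In general the invariants are the wrong term: for $\mathbb{C}((s))/\mathbb{C}((s^m))$, the nonzero symbol $\{s^m,\zeta_m\}\in K_2(F)$ dies in $K_2(L)$.

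The hypothesis fails for every nontrivial extension of local or global fields. To treat these, we replace $\HZ$ by a larger quotient of $K$. We construct a motivic filtration $\Fil^\bullet K$ with $K/\Fil^1K=\HZ$ and $K/\Fil^2K=\tau_{\le1}K$. Define the \emph{norm dimension} $\nd(L/F)$ to be the least $d\ge0$ such that the norm on Milnor $K$-theory
\[
N_{L/E}\colon K^M_{d+1}(L)\to K^M_{d+1}(E)
\]
is onto for every intermediate field $E$, and to be $\infty$ if there is no such $d$. Write $X^h=F(EG_+,X)$.

\begin{introtheorem}[Theorems \ref{thm:square} and \ref{thm:split}, Proposition \ref{prop:borel}]\label{B}
Let $d\geq0$ and $Y=K/\Fil^{d+1}K$. The square
\begin{equation}\label{square}
\begin{tikzcd}K\ar[r]\ar[d]&Y\ar[d]\\K^h\ar[r]&Y^h\end{tikzcd}
\end{equation}
is a homotopy pullback if and only if $\nd(L/F)\le d$. In that case
\[
\pi_V^GK\cong\begin{cases}\pi^G_VK^h\oplus(\pi^G_VY)_{\mathrm{tors}},&|V|>2d,\text{ or }|V|>d\text{ and }d\le1,\\ \pi^G_VY,&|V|\le d.\end{cases}
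\]
In the first line, $\pi^G_VK^h\cong K_{|V|}(F;V)$ after inverting $2$. This holds integrally if $|G|$ is odd, or if $d\le1$ and $w_2(V)$ maps to zero in $\Br(F)$.
\end{introtheorem}

Theorem \ref{A} is the case $d=0$. The case $d=1$ covers every degree $V$, and applies to all extensions of nonarchimedean local fields and to all extensions of global fields in which no real place becomes complex (Corollary \ref{cor:arith}).

The remaining two results assume nothing about the fields. For a Galois extension $E/F$, let
\[
A_*(E/F)=K^M_*(F)/N_{E/F}K^M_*(E).
\]
This is a graded ring by the projection formula. It is zero in negative degrees.

\begin{introtheorem}[Theorem \ref{thm:phi}]\label{C}
Let $G$ be a nontrivial cyclic $\ell$-group, let $E/F$ be the subextension of degree $\ell$, and put $A_*=A_*(E/F)$ and $\rho=\{-1\}\in A_1$. Let $x$ have degree $2$. If $\rho=0$, as is always the case for odd $\ell$, there is a ring isomorphism
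\[
\pi_*\Phi^GK_G(L)\cong A_*[x].
\]
If $\rho\ne0$, there is an isomorphism of graded $\bbF_2$-vector spaces
\[
\pi_*\Phi^GK_G(L)\cong\big(A_*/\rho\ \oplus\ \Ann(\rho)\,x\big)[x^2].
\]
If $|G|$ has two distinct prime factors, then $\Phi^GK_G(L)\simeq0$.
\end{introtheorem}

For finite fields this gives $\bbF_\ell[x]$, as in \cite{CV}. For $\mathbb{C}/\mathbb{R}$ it gives $\bbF_2[x^2]$, the familiar answer for connective Real $K$-theory.

\begin{introtheorem}[Theorem \ref{thm:prime}]\label{D}
Let $G$ have odd prime order and put $A_*=A_*(L/F)$. The projection $K_n^M(F)\to A_n$ extends to a map $K_n(F)\to A_n$, with kernel $K'_n$. For every $V\in RO(G)$ of dimension $n$,
\[
\pi^G_VK_G(L)\cong B_V\oplus\bigoplus_{j\ne n}A_j\otimes\pi^G_{V-j}\HZ,\qquad
B_V=\begin{cases}K_n(F),&|V^G|\ge n,\\K_n',&|V^G|<n.\end{cases}
\]
\end{introtheorem}

\subsection{Overview of key ideas}

The strategy of comparing Tate diagrams is taken from \cite{CV}. There the essential input is that each positive $K$-group of a finite field is cohomologically trivial. For other fields one should ask this of the motivic complexes instead. The norm residue theorem shows that, in two consecutive degrees, the Tate cohomology of the weight $n$ complex is $0$ and $A_n$. When $A_n$ vanishes for all subgroups, the Tate--Nakayama argument makes all Tate cohomology vanish, and this leads to Theorems \ref{A} and \ref{B}. When $G$ is cyclic, the two degrees determine the rest by periodicity. What remains is to find the differentials between weights, which gives Theorem \ref{C}, and to control the Bott element, which gives Theorem \ref{D}.

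Several ingredients have precedents. Kahn used the Galois hypercohomology of the weight two complex to study descent for $K_2$ \cite{Kah}. Our computation in a single weight is a form of Hilbert's Theorem 90 for Milnor $K$-theory, close to the computations with \v{C}ech simplicial schemes in \cite{Voe,OVV}. The link between motivic and Galois-equivariant spectra is due to Heller and Ormsby \cite{HO}. The cofiber of $K(L)_{hG}\to K(F)$ is used as a ring spectrum in \cite{CMNN}. For $\mathbb{C}/\mathbb{R}$, the differential behind Theorem \ref{C} corresponds to Dugger's differential for Real $K$-theory \cite{Dug}. Matsukawa \cite{Mat} studies the $K$-theory of central simple algebras over local and global fields as a module over $K_G(L)$.

\subsection{Future directions}

These results fall short of a closed formula for every Galois extension. For $d\ge2$, Theorem \ref{B} omits the dimensions $d<|V|\le2d$ and does not evaluate $\pi^G_VY$. For even $|G|$ and $d\geq1$, we identify the $2$-primary part of $\pi^G_VK^h$ only under the stated condition. We also do not know whether Theorem \ref{D} has an equally simple analogue for cyclic groups of composite order.

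\subsection*{Outline}

Section \ref{sec:tate} fixes notation for the Tate diagram, and Section \ref{sec:fil} constructs the motivic filtration. Section \ref{sec:cyclic} treats cyclic extensions and proves Theorem \ref{C}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main}, and Theorem \ref{D} in Section \ref{sec:prime}.

\section{The Tate diagram}\label{sec:tate}

For a $G$-spectrum $X$, let $X^e$ be the underlying spectrum with its $G$-action. Put $X_h=EG_+\wedge X$, $\wt X=\wt EG\wedge X$ and $X^t=\wt EG\wedge X^h$. The rows of the Tate diagram \cite{GM}
\[
\begin{tikzcd}X_h\ar[r]\ar[d,equal]&X\ar[r]\ar[d]&\wt X\ar[d]\\X_h\ar[r]&X^h\ar[r]&X^t\end{tikzcd}
\]
are cofiber sequences. Hence the two vertical arrows on the right have a common cofiber, which we call $CX$. We say that $X$ is \emph{free} if $\wt X\simeq0$ and \emph{cofree} if $CX\simeq0$. We use three standard facts.
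\begin{enumerate}[label=(T\arabic*)]
\item If $X^e$ is $n$-connective, then $\ul\pi_VX_h=0$ for $|V|<n$. If $\pi_iX^e=0$ for $i>n$, then $\ul\pi_VX^h=0$ for $|V|>n$.
\item If $X$ is $n$-connective, then so is $\wt X$, and $\pi_n^H\wt X=\pi^H_nX/\tr_e^H(\pi_n^eX)$.
\item If $X$ is a module over a ring $G$-spectrum with $\ul\pi_0=\ul\bbZ$, such as $\HZ$ or $K$, then $\tr_J^H\res^H_J=[H:J]$ on $\pi^H_VX$.
\end{enumerate}
We also need the Tate--Nakayama criterion for complexes. The classical proof carries over.

\begin{lemma}\label{lem:TN}
Let $M$ be an $\HZ$-module. If $\ul\pi_{i}M^t=\ul\pi_{i+1}M^t=0$ for some $i$, then $M^t\simeq0$.
\end{lemma}
\begin{proof}
By (T3) it suffices to show that $M^{tH}\simeq0$ when $H$ has prime power order. We induct on $|H|$, the trivial group being clear. Choose a normal subgroup $N<H$ of prime index. By induction the norm $M_{hN}\to M^{hN}$ is an equivalence, so $M^{tH}\simeq(M^{hN})^{t(H/N)}$. This is a module over $H\bbZ^{t(H/N)}$, so its homotopy is $2$-periodic. It vanishes in two consecutive degrees, and hence in all.
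\end{proof}

\section{The motivic filtration}\label{sec:fil}

In this section we make the motivic filtration equivariant and compare its layers with their geometric completions.

\subsection{Construction}

For a field $E$, let $\Fil^nK(E)$ be the global sections of the effective cover $f_n\KGL$ in the stable motivic category $\mathrm{SH}(E)$. We use the following known results.
\begin{enumerate}[label=(M\arabic*)]
\item The filtration $\Fil^\bullet K(E)$ is multiplicative, $\Fil^0K(E)=K(E)$, and $\Fil^nK(E)$ is $n$-connective. The slices of $\KGL$ form the graded ring $\bigoplus_n\bbZ(n)[2n]$, so the $n$th layer has $\pi_i=H^{2n-i}(E;\bbZ(n))$ \cite{FS,Lev,BH}.
\item There is a ring isomorphism $\bigoplus_nH^n(E;\bbZ(n))\cong K_*^M(E)$ taking transfers to norms. Also $\bbZ(0)=\bbZ$ and $\bbZ(1)=\mathbb{G}_m[-1]$ \cite[Lectures 4 and 5]{MVW}.
\item The map $H^j(E;\bbZ(n))\to H^j_{\mathrm{et}}(E;\bbZ(n))$ is bijective for $j\le n+1$, and $H^j(E;\bbZ/\ell(n))=0$ for $j<0$. If $\ell\neq\chr E$, then $K^M_n(E)/\ell\cong H^n_{\mathrm{et}}(E;\mu_\ell^{\otimes n})$. The ring $H^*(E;\bbZ/\ell(*))$ is $K_*^M(E)/\ell$ if $\ell=\chr E$. It is $(K^M_*(E)/\ell)[\tau]$, with $\tau\in H^0(E;\bbZ/\ell(1))$, if $E$ contains a primitive $\ell$th root of unity \cite{Voe,GL,HW}.
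\end{enumerate}
Our model for $K_G(L)$ is that of \cite[\S8]{BGS}, which is also the model used for the multiplicative results of \cite{CV}.

\begin{proposition}\label{prop:fil}
There is a filtered commutative ring $G$-spectrum $\Fil^\bullet K$ with $\Fil^0K=K$ and with the following properties. Write $Z(n)=\Fil^nK/\Fil^{n+1}K$.
\begin{enumerate}
\item $(\Fil^\bullet K)^H\simeq\Fil^\bullet K(L^H)$, naturally in the orbit $G/H$.
\item For $N\trianglelefteq H\le G$, the filtered $H/N$-spectrum $(\Fil^\bullet K)^N$ is the one attached to $L^N/L^H$.
\item $\Fil^nK$ is $n$-connective, and $\ul\pi_n\Fil^nK=\ul\pi_nZ(n)$ is the Mackey functor $G/H\mapsto K_n^M(L^H)$, with the norms as transfers.
\end{enumerate}
\end{proposition}
\begin{proof}
The spectrum $K$ is obtained by applying $K$-theory to the lax symmetric monoidal Mackey functor $G/H\mapsto\Perf(L)^{hH}=\Perf(L^H)$. Its transfers are restriction of scalars. The value on the unit is $\Perf(F)$, so this functor lifts to $F$-linear categories.

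By \cite[\S3]{BRTV} there is an additive, lax symmetric monoidal functor from $F$-linear categories to $\KGL$-modules in $\mathrm{SH}(F)$, which sends $\mathcal{A}$ to the object representing $U\mapsto KH(\mathcal{A}\otimes_F\Perf(U))$. For $p\colon\Spec E\to\Spec F$ finite \'etale, it sends $\Perf(E)$ to $p_*\KGL$. Compose with the slice filtration $f_\bullet$ and then with global sections. Both are exact and lax symmetric monoidal. The result is a filtered spectral Green functor, that is, a filtered commutative ring $G$-spectrum. Its zeroth term is $K$, because $K$-theory and $KH$ agree on fields.

Both $p^*$ and $p_*\simeq p_\sharp$ preserve $n$-effective objects, so $p_*$ commutes with $f_n$. This gives (a) and (b). Part (c) then follows from (M1) and (M2), apart from the claim about transfers. By (b) it suffices to consider transfers to $G/G$. These come from $\KGL$-linear maps $p_*\KGL\to\KGL$. On slices, such a map is determined by a $\bbZ(0)$-linear map $p_*\bbZ(0)\to\bbZ(0)$, that is, by an element of $H^0(E;\bbZ(0))=\bbZ$. Our map is multiplication by $[E:F]$ on $K_0$. It therefore agrees with the usual transfer in motivic cohomology.
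\end{proof}

By (M2), $Z(0)=\HZ$ and $Z(1)=\Sigma H\ul{L}^\times$, where $\ul L^\times(G/H)=(L^H)^\times$. Hence each $Z(n)$ is an $\HZ$-module, and $\Fil^nK=\tau_{\ge n}K$ for $n\le2$.

\subsection{Descent in a single weight}

Let $\ul A_n$ be the Mackey functor $G/H\mapsto A_n(L/L^H)$.

\begin{lemma}\label{lem:weight}
We have $\ul\pi_iCZ(n)=0$ for $i\ge n-1$. Consequently $\wt{Z(n)}\simeq\tau_{\ge n}Z(n)^t$, and
\[
\ul\pi_{n-1}Z(n)^t=0,\qquad\ul\pi_nZ(n)^t\cong\ul A_n.
\]
\end{lemma}
\begin{proof}
Let $D(E)$ be the cofiber of the map from the motivic to the \'etale cohomology spectrum of $E$, with coefficients in $\bbZ(n)[2n]$. By (M3) and the vanishing of $H^{n+2}(E;\bbZ(n))$, we have $\pi_iD(E)=0$ for $i\ge n-1$. The same then holds for $D(L)^{hH}$. \'Etale cohomology satisfies Galois descent, so there is a fiber sequence
\[
(CZ(n))^H\to D(L^H)\to D(L)^{hH}.
\]
This proves the first claim. It follows that $\wt{Z(n)}\to Z(n)^t$ is an isomorphism on $\ul\pi_i$ for $i\ge n-1$. Now apply (T2) and Proposition \ref{prop:fil}(c).
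\end{proof}

\section{Cyclic extensions}\label{sec:cyclic}

In this section we compute $\pi^G_*\wt K$ for cyclic groups and deduce Theorem \ref{C}.

\subsection{The weight spectral sequence}

Let $G$ be cyclic of order $m>1$ and put $A_*=A_*(L/F)$. Let $\lambda$ be a faithful rotation representation of dimension two, with Euler class $a\in\pi^G_{-\lambda}\bbS$ and orientation class $u_\lambda\in\pi^G_{2-\lambda}\HZ$. Since $\wt EG=S^{\infty\lambda}$, we have the class $x=u_\lambda/a\in\pi_2^G\wt{\HZ}$. It maps to a unit in the Tate cohomology of $G$. Lemma \ref{lem:weight} therefore gives
\begin{equation}\label{eq:layers}
\pi_*^GZ(n)^t=\bigoplus_{i\in\bbZ}A_nx^i,\qquad\pi^G_*\wt{Z(n)}=\bigoplus_{i\ge0}A_nx^i,\qquad\pi_*^GCZ(n)=\bigoplus_{i<0}A_nx^i,
\end{equation}
where $A_nx^i$ lies in degree $n+2i$. We say that it has \emph{weight} $n$.

The filtration gives a multiplicative spectral sequence
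\begin{equation}\label{eq:ss}
E^1=A_*[x]\Longrightarrow\pi^G_*\wt K,
\end{equation}
in which $d^r$ lowers degree by $1$ and raises weight by $r$. By (T2) the filtration is finite in each degree, and $A_n=\pi_n^G\wt{\Fil^nK}$. Thus $A_*$ consists of permanent cycles. It maps to $\pi_*^G\wt K$ by a ring map, compatibly with the usual map $K^M_*(F)\to K_*(F)$.

\begin{lemma}\label{lem:u}
The obstruction to lifting $u_\lambda$ to $\pi^G_{2-\lambda}K$ is the class $\{(-1)^{m-1}\}\in A_1$, and $d^1x$ is the same class.
\end{lemma}
\begin{proof}
Consider the cofiber sequence $S(\lambda)_+\to S^0\to S^\lambda$. The circle $S(\lambda)$ is $G$-free, and $u_\lambda$ corresponds to the fundamental class in
\[
\pi_1^G(S(\lambda)_+\wedge\HZ)=H_1(S(\lambda)/G).
\]
The obstruction lies in $\pi_1^G(S^\lambda\wedge\tau_{\ge1}K)=F^\times/N_{L/F}L^\times=A_1$. Up to sign, it is found by lifting the fundamental class to $\pi^G_1(S(\lambda)_+\wedge K)$ and mapping to $\pi_1^GK=F^\times$.

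The unit $\bbS\to K(L)$ provides a lift. Its image in $F^\times$ is the image of a generator $g\in\pi_1BG$ under
\[
\Sigma^\infty_+BG\to K(L)_{hG}\to K(F).
\]
The second map is restriction of scalars, so the composite classifies the action of $G$ on the $F$-vector space $L$. Hence $g$ maps to $\det(g|_L)$. By the normal basis theorem this is the sign of an $m$-cycle, namely $(-1)^{m-1}$. Inverting $a$ gives the formula for $d^1x$.
\end{proof}

\begin{theorem}\label{thm:cyclic}
Suppose that $(-1)^{m-1}\in N_{L/F}L^\times$, which is automatic for odd $m$. Choose a lift $u\in\pi^G_{2-\lambda}K$ of $u_\lambda$ and put $x=u/a$. Then $\pi^G_*\wt K=A_*[x]$ as a ring, and
\[
\pi_nK(L)^{hG}\cong K_n(F)\oplus\prod_{i\ge1}A_{n+2i}\qquad(n\in\bbZ).
\]
\end{theorem}
\begin{proof}
The spectral sequence \eqref{eq:ss} collapses, since its generators are permanent cycles. So the ring map $A_*[x]\to\pi_*^G\wt K$ is an isomorphism on associated graded groups, and hence an isomorphism.

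The class $u$ is invertible in $\pi_\star^GK^h$. Put $t=a/u\in\pi^G_{-2}K^h$. It restricts to zero in $\pi^e_{-2}$, so it annihilates transfers. For $i\ge1$, multiplication by $t^i$ therefore gives a map $A_j\to\pi^G_{j-2i}(\Fil^jK)^h$. With $Y_r=K/\Fil^rK$, we obtain
\[
\bigoplus_{i\ge1,\ n+2i<r}A_{n+2i}\longrightarrow\pi_n^GY_r^h\longrightarrow\pi_n^GCY_r.
\]
The composite is bijective, by \eqref{eq:layers} and induction on $r$. Hence $\pi_n^GY_r^h$ is the direct sum of $\pi^G_nY_r$ and the group on the left. Now $K^h=\lim_rY_r^h$ and $\pi_n^GY_r=K_n(F)$ for $r>n$. The transition maps are eventually surjective, so the formula follows on passing to the limit.
\end{proof}

\subsection{Geometric fixed points}

For groups of prime order, $\Phi^GK=\wt K^G$. The only such case not covered by Theorem \ref{thm:cyclic} is a quadratic extension in which $-1$ is not a norm. Write $k_*(E)=K^M_*(E)/2$ and $\rho=\{-1\}$. We use the following facts from \cite[\S2 and Appendix]{Mil}, together with one consequence of (M3).
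\begin{enumerate}[label=(Q\arabic*)]
\item If $E$ is finite or a global function field, then $k_3(E)=0$. If $E$ is a number field and $n\ge3$, then $k_n(E)=\rho^{n-1}k_1(E)$, and $k_n(E)$ is the sum of one copy of $\bbF_2$ for each real place. Multiplication by $\rho$ is bijective in these degrees.
\item There is a $k_*(\mathbb{Q})$-linear exact sequence $0\to k_*(\mathbb{Q})\to k_*(\mathbb{Q}(c))\to\bigoplus k_{*-1}(\kappa)\to0$, where $c$ is transcendental and $\kappa$ runs over the residue fields of the closed points of the affine line.
\item If $\chr E\ne2$, the kernel of multiplication by $\{c\}$ on $k_n(E)$ is the group of norms from $E(\sqrt c)$. This is the Gysin sequence in Galois cohomology.
\end{enumerate}

\begin{lemma}\label{lem:x2}
If $G$ has prime order, then $x^2$ lifts from $\pi_4^G\wt\HZ$ to $\pi_4^G\wt K$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:u} we may assume that $\chr F\ne2$ and $L=F(\sqrt c)$. By naturality we may also assume that $F$ is generated by $c$ over its prime field.

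We have $d^1(zx^i)=i\rho zx^{i-1}$ for $z\in A_*$. Hence
\begin{equation}\label{eq:E2}
E^2=\big(A_*/\rho\oplus\Ann(\rho)x\big)[x^2].
\end{equation}
The only nonzero group that $x^2$ could hit is $A_3/\rho A_2$. By (Q1) this vanishes, unless perhaps $F=\mathbb{Q}(c)$ with $c$ transcendental.

In that case, (Q1) and (Q2) show that $\rho^2\colon k_2(F)\to k_4(F)$ is onto and that $\rho\colon k_4(F)\to k_5(F)$ is injective. Given $z\in k_3(F)$, choose $y$ with $\rho z=\rho^2y$. Then $\{c\}(z-\rho y)$ is killed by $\rho$, so it is zero. By (Q3), $z-\rho y$ is a norm. Thus $A_3=\rho A_2$ in this case too.
\end{proof}

\begin{theorem}\label{thm:phi}
The geometric fixed points of $K$ are as described in Theorem \ref{C}.
\end{theorem}
\begin{proof}
The ring $\pi_0\Phi^GK$ is $\bbZ$ modulo the indices of the proper subgroups of $G$. It vanishes if $|G|$ has two prime factors, and then $\Phi^GK\simeq0$.

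Let $G$ be a cyclic $\ell$-group, with subgroup $N$ of index $\ell$. Every proper subgroup lies in $N$, so $\Phi^GK\simeq\Phi^{G/N}(K^N)$. By Proposition \ref{prop:fil}(b) we may assume that $|G|=\ell$. If $\rho=0$, Theorem \ref{thm:cyclic} applies.

Otherwise $\ell=2$ and the $E^2$-page is \eqref{eq:E2}. A class $zx$ with $z\in A_j$ has degree $j+2$, and there is nothing in degree $j+1$ of weight above $j+1$. So $\Ann(\rho)x$ consists of permanent cycles. The same holds for $A_*/\rho$, and for $x^2$ by Lemma \ref{lem:x2}. The spectral sequence therefore collapses at $E^2$. There are no additive extensions, because $2=0$ in $\pi_0\Phi^GK$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We return to an arbitrary finite group $G$. We first analyze the square \eqref{square}, then identify the homotopy of $K^h$, and finally deduce the splitting.

\subsection{The pullback square}

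The ring $A_*(L/E)$ is generated in degree one. So $\nd(L/F)\le d$ if and only if $\ul A_{d+1}=0$, and then $\ul A_n=0$ for all $n>d$.

\begin{proposition}\label{prop:nd}\leavevmode
\begin{enumerate}
\item $\nd(L/F)\le d$ if and only if $A_{d+1}(E'/E)=0$ for every Galois extension $E'/E$ of prime degree with $F\subset E\subset E'\subset L$.
\item $\nd(L/F)=0$ if and only if $L^\times$ is cohomologically trivial.
\item Suppose that each prime $\ell$ dividing $|G|$ satisfies $\cd_\ell F\le d+1$ if $\ell\ne\chr F$, and $[F:F^\ell]\le\ell^d$ if $\ell=\chr F$. Then $\nd(L/F)\le d$.
\item $\nd(L/F)\le1$ if $F$ is a nonarchimedean local field, or if $F$ is a global field and no real place of $F$ becomes complex in $L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Necessity follows from transitivity of norms. Conversely, let $P$ be a Sylow subgroup of $H\le G$. Then $L/L^P$ is a tower of Galois extensions of prime degree, so its norm is onto. Hence $A_{d+1}(L/L^H)$ is killed by $[H:P]$, and these indices have no common factor.

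(b) We have $A_1(L/L^H)=\widehat H^0(H;L^\times)$, and $H^1(H;L^\times)=0$ by Hilbert's Theorem 90. Vanishing in two consecutive degrees for all $H$ is equivalent to cohomological triviality \cite[IX, Theorem 8]{Ser}.

(c) Let $E'/E$ be as in (a), of degree $\ell$. The group $A_{d+1}(E'/E)$ is the cokernel of the norm on $K^M_{d+1}/\ell$. If $\ell\ne\chr F$, this norm is corestriction on $H^{d+1}(-;\mu_\ell^{\otimes(d+1)})$, which is onto because $\cd_\ell E\le d+1$. If $\ell=\chr F$, then $K^M_{d+1}(E)/\ell$ embeds in $\Omega_E^{d+1}=0$ by the Bloch--Gabber--Kato theorem.

(d) The argument for (c) handles every $E'/E$ except quadratic extensions of number fields. There $E'=E(\sqrt c)$ with $c$ totally positive. Then $\{c\}\,k_2(E)=0$ by (Q1), so $A_2(E'/E)=0$ by (Q3).
\end{proof}

\begin{theorem}\label{thm:square}
Let $d\ge0$, $X=\Fil^{d+1}K$ and $Y=K/X$. The following are equivalent.
\begin{enumerate}
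\item $\nd(L/F)\le d$.
\item $X$ is free; that is, $\wt K\to\wt Y$ is an equivalence.
\item $X$ is cofree; that is, \eqref{square} is a homotopy pullback.
\item $\ul\pi_VK\to\ul\pi_VY$ is an isomorphism for all $V$ with $|V|\le d$.
\end{enumerate}
When they hold, $K^t\simeq Y^t$ and $\ul\pi_iCK=0$ for $i\ge d-1$.
\end{theorem}
\begin{proof}
Assume (a). For $n>d$, Lemmas \ref{lem:weight} and \ref{lem:TN} give $Z(n)^t\simeq0$ and $\wt{Z(n)}\simeq0$. So $Z(n)$ is both free and cofree. It follows that $\wt X\simeq\wt{\Fil^rK}$ for every $r>d$. The latter is $r$-connective, so $\wt X\simeq0$. Also $X=\lim_rX/\Fil^rK$ is a limit of cofree spectra, and hence cofree. This proves (b) and (c), and gives $X^t\simeq0$. Finally $CK\simeq CY$ is built from the $CZ(n)$ with $n\le d$, so its homotopy vanishes in the stated range by Lemma \ref{lem:weight}.

Condition (b) implies (a), because $\ul\pi_{d+1}\wt X=\ul A_{d+1}$. It implies (d), because (T1) then gives $\ul\pi_VX=0$ for $|V|\le d$.

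Assume (d), so that $\ul\pi_VX=0$ for $|V|<d$. Let $H\neq e$ be a subgroup and let $W=\mathbb{R}[G]-[G:H]\in RO(G)$. The restriction of $W$ to $H$ is a positive multiple of the reduced regular representation. Therefore
\[
\pi_i\Phi^HX=\operatorname*{colim}_r\pi^H_{i-rW}X=0
\]
for all $i$. This gives (b).

It remains to show that (c) implies (a). If $N\trianglelefteq H\le G$, then $X^N$ is a cofree $H/N$-spectrum. By Propositions \ref{prop:fil}(b) and \ref{prop:nd}(a), we may thus assume that $G$ has prime order. Let $\xi\in\pi_4^G\wt K$ be a lift of $x^2$, as in Lemma \ref{lem:x2}. It acts invertibly on each $Z(n)^t$. We have $X^t=\lim_r(X/\Fil^rK)^t$, since $\Fil^rK$ is $r$-connective. So $\xi$ acts invertibly on $X^t$, and $\pi^G_*X^t$ is periodic. But $X^t\simeq\wt X$ is bounded below, and hence zero. In particular $A_{d+1}(L/F)=\pi^G_{d+1}\wt X=0$.
\end{proof}

In particular, $K\to K^h$ is a connective cover whenever $\nd(L/F)\le1$.

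\subsection{Thom classes}

Let $W\in RO(G)$ be orientable of dimension zero. A class $\theta\in\pi^G_WK^h$ is a map $S^W\to K(L)$ of spectra with $G$-action. It has a \emph{degree} in $K_0(L)=\bbZ$. If the degree is $\pm1$, we call $\theta$ a \emph{Thom class}. Multiplication by a Thom class is an underlying equivalence of cofree spectra, so a Thom class is a unit in $\pi^G_\star K^h$.

\begin{lemma}\label{lem:thom}
Let $W$ be as above.
\begin{enumerate}
\item For any $L/F$, there is a class in $\pi^G_WK^h$ whose degree is the largest power of $2$ dividing $|G|$.
\item If $\nd(L/F)\le1$ and $w_2(W)$ maps to zero in $H^2(G;L^\times)\subset\Br(F)$, then $W$ has a Thom class.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The degrees form an ideal in $\bbZ$, and transfer from a subgroup multiplies degrees by the index. It therefore suffices to construct a Thom class when $G$ is an $\ell$-group with $\ell$ odd. Let $T\subset RO(G)$ be the subgroup of those $V$ for which $V-|V|$ has a Thom class. Each nontrivial irreducible real representation of $G$ underlies a complex irreducible $\chi$. We show that $\chi\in T$ by induction on its dimension.

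Write $\chi=\Ind_H^G\lambda$, where $\lambda$ is a complex character of $H$ with kernel $N$. Lemma \ref{lem:u}, applied to $L^N/L^H$, gives an $H$-equivariant map $S^{2-\lambda}\to K(L^N)\to K(L)$ of degree one. Since $K(L)$ is an $\mathbb{E}_\infty$-ring with $G$-action, we can take the multiplicative norm
\[
S^{\Ind_H^G(2-\lambda)}\simeq\bigwedge_{G/H}S^{2-\lambda}\to\bigwedge_{G/H}K(L)\to K(L).
\]
This is a Thom class, so $\chi-\mathbb{C}[G/H]\in T$. If $H=G$ we are done. Otherwise the irreducible constituents of $\mathbb{C}[G/H]$ have smaller dimension than $\chi$, and so lie in $T$.

(b) We lift a generator of $\pi^G_W\HZ^h=\bbZ$ along $K^h\to(\tau_{\le1}K)^h\to\HZ^h$. The first obstruction lies in $H^2(G;L^\times)$. It is the image of the corresponding obstruction for the sphere spectrum, which is $w_2(W)\in H^2(G;\pi_1\bbS)$, under the map $\eta\mapsto-1$. It vanishes by hypothesis. The second obstruction lies in $\pi^G_{W-1}(\tau_{\ge2}K)^h$. By Theorem \ref{thm:square} this group equals $\pi^G_{W-1}(\tau_{\ge2}K)_h$, which is zero by (T1).
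\end{proof}

\begin{proposition}\label{prop:borel}
Suppose that $\nd(L/F)\le d$ and $|V|\ge d$. Then $\pi^G_VK^h\cong K_{|V|}(F;V)$ after inverting $2$. This holds integrally if $|G|$ is odd, or if $d\le1$ and $w_2(V)$ maps to zero in $\Br(F)$.
\end{proposition}
\begin{proof}
Put $n=|V|$ and $V_0=n-1+\det V$. If $\det V$ is a nontrivial character $\sigma$ with kernel $H$, there is a cofiber sequence $G/H_+\to S^0\to S^\sigma$. Using it in that case, we find that $\pi^G_{V_0}K=K_n(F;V)$. In the same way, the vanishing of $\ul\pi_iCK$ for $i\ge d-1$ gives $\pi^G_{V_0}K\cong\pi^G_{V_0}K^h$.

The difference $W=V-V_0$ is orientable of dimension zero, and $w_2(W)=w_2(V)$. In the two integral cases it has a Thom class by Lemma \ref{lem:thom}, and we are done.

In general, take $\theta$ as in Lemma \ref{lem:thom}(a), and let $Q$ be the cofiber of $\theta\colon\Sigma^WK^h\to K^h$. This is a cofree $K$-module, and $Q^e$ is killed by a power of $2$. If $P$ is a Sylow subgroup at an odd prime $\ell$, then $\pi_\star^PQ=(\pi^e_\star Q)^P$ is $2$-power torsion. By (T3), $\pi^G_\star Q$ vanishes after localizing at $\ell$. So $\theta$ acts bijectively on $\pi^G_\star K^h[\frac12]$.
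\end{proof}

\subsection{The \texorpdfstring{$RO(G)$}{RO(G)}-graded \texorpdfstring{$K$}{K}-groups}

\begin{theorem}\label{thm:split}
Suppose that $\nd(L/F)\le d$, and let $Y=K/\Fil^{d+1}K$. Put $c=d$ if $d\le1$ and $c=2d$ otherwise. For $|V|>c$,
\[
\pi^G_VK\cong\pi^G_VK^h\oplus(\pi^G_VY)_{\mathrm{tors}}.
\]
If $d\le1$, the group $\pi^G_VY$ is itself torsion in this range.
\end{theorem}
\begin{proof}
The groups $\pi_iY^e$ are uniquely divisible for $i>c$. For $d\le1$ they are zero. In general, (M3) gives $\pi_i(Y^e/\ell)=0$ for $i>2d$ and every prime $\ell$.

For $|V|>c$, it follows from (T1) that $\pi^G_VY^h$ is the rational vector space $(\pi_V^eY)^G$. The map $\pi^G_VY\to\pi^G_VY^h$ has the section $y\mapsto\tr_e^G(y/|G|)$. Its kernel is killed by $|G|$, by (T3). Therefore
\[
\pi^G_VY=\pi^G_VY^h\oplus(\pi^G_VY)_{\mathrm{tors}},
\]
and the same holds in degree $V+1$. The Mayer--Vietoris sequence of the pullback \eqref{square} now reduces to a short exact sequence
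\[
0\to\pi^G_VK\to\pi^G_VK^h\oplus\pi^G_VY\to\pi^G_VY^h\to0,
\]
which gives the result.
\end{proof}

This completes the proof of Theorem \ref{B}. We record its first two cases.

\begin{corollary}\label{cor:A}
Theorem \ref{A} holds.
\end{corollary}
\begin{proof}
Take $d=0$, so that $Y=\HZ$. By Proposition \ref{prop:nd}(b), cohomological triviality is condition (a) of Theorem \ref{thm:square}. That theorem gives the case $|V|\le0$ and the converse. For $|V|>0$, apply Theorem \ref{thm:split} and Proposition \ref{prop:borel}. The condition on $w_2(V)$ holds because $H^2(G;L^\times)=0$.
\end{proof}

\begin{corollary}\label{cor:arith}
Let $L/F$ be an extension of local or global fields as in Proposition \ref{prop:nd}(d). Then
\[
\pi^G_VK\cong\begin{cases}\pi^G_VK^h\oplus\pi^G_V\tau_{\le1}K,&|V|\ge2,\\ \pi^G_V\tau_{\le1}K,&|V|\le1.\end{cases}
\]
After inverting $2$, this becomes
\[
\pi^G_VK\cong K_{|V|}(F;V)\oplus\pi^G_{V-1}H\ul L^\times\oplus\pi^G_V\HZ,
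\]
where the first summand is omitted for $|V|\le1$.
\end{corollary}
\begin{proof}
Given Theorem \ref{B}, we need only split $Y=\tau_{\le1}K$ after inverting $2$. The unit gives a $G$-invariant map $H\bbZ[\frac12]=\tau_{\le1}\bbS[\frac12]\to Y^e[\frac12]$, and hence a map $\HZ[\frac12]\to Y[\frac12]^h$. Since $Y^e$ is bounded above, $Y[\frac12]^h=Y^h[\frac12]$. By Lemma \ref{lem:weight}, the connective cover of this spectrum is $Y[\frac12]$. So the map lifts to $Y[\frac12]$, and the lift is a section of the truncation.
\end{proof}

\begin{remark}
If $F$ is local and $G$ is cyclic, then $\pi^G_WH\ul L^\times\cong\pi^G_W\HZ$ for $|W|\ne0$, so these terms are also given by \cite{Zha}. Indeed, choose $y\in F^\times$ of infinite order that generates $F^\times/N_{L/F}L^\times$. By local class field theory, $M=L^\times/y^\bbZ$ is cohomologically trivial. The cofiber of $y\colon\HZ\to H\ul L^\times$ is then free and cofree. Its homotopy lies in degrees of dimension zero and consists of transfers, so the boundary map vanishes.
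\end{remark}

\section{Extensions of prime degree}\label{sec:prime}

In this section $G$ has odd prime order $\ell$ and the fields are arbitrary. Put $A_*=A_*(L/F)$ and $\Phi=\Phi^GK$. Choose $u\in\pi^G_{2-\lambda}K$ as in Theorem \ref{thm:cyclic}, so that $\pi_*\Phi=A_*[x]$ with $u=ax$. The top row of the Tate diagram gives an exact sequence
\begin{equation}\label{eq:les}
\cdots\to\pi^G_{V+1}\wt K\xrightarrow{\partial}\pi^G_VK_h\to\pi^G_VK\to\pi^G_V\wt K\xrightarrow{\partial}\cdots
\end{equation}
of $\pi^G_\star K$-modules. Here $a$ acts invertibly on $\wt K$ and $u$ acts invertibly on $K_h$. It will therefore be enough to understand $\partial$ in integer degrees.

\subsection{The boundary map}

\begin{lemma}\label{lem:bott}
The image of $K_*(F)\to\pi_*\Phi$ is $A_*$. The map $\partial\colon xA_*[x]\to\pi^G_{*-1}K_h$ is a split injection of abelian groups.
\end{lemma}
\begin{proof}
Write $\bar\pi_*$ for homotopy with coefficients in $\bbZ/\ell$. As $\ell$ is odd, these groups carry natural unital products, bilinear over integral homotopy. Since $\ell=0$ in $\pi_0\Phi$, the $A_*[x]$-module $\bar\pi_*\Phi$ is free on $1$ and a class $\epsilon\in\bar\pi_1\Phi$ with Bockstein $1$. We claim that
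\begin{equation}\label{eq:claim}
\text{the image of }\bar\pi_*K(F)\to\bar\pi_*\Phi\text{ lies in }A_*\oplus A_*\epsilon.
\end{equation}

If $\chr F=\ell$, then $\bar\pi_*K(F)$ is spanned by symbols, by (M3), and the claim is clear.

Suppose next that $F$ contains a primitive $\ell$th root of unity $\zeta$. The class $\tau$ lifts to the Bott element $\beta\in\bar\pi_2\Fil^1K(F)$, whose Bockstein is $\{\zeta\}$. By (M3), $\bar\pi_*K(F)$ is spanned by the classes obtained from symbols by repeated multiplication by $\beta$. The image of $\beta$ lies in
\[
\bar\pi_2\Phi=A_0x\oplus A_1\epsilon\oplus A_2.
\]
Its first component is zero, since $\beta$ dies in $\HZ$. Its second component is $\pm\{\zeta\}\epsilon$. Now $\{\zeta,\zeta\}=\{\zeta,-1\}$ is killed by $2$, so it vanishes in $A_2$. Hence the subgroup $A_*\oplus\{\zeta\}A_*\epsilon$ is closed under multiplication by the image of $\beta$. This proves the claim in this case.

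In the remaining case, pass to $L(\zeta)/F(\zeta)$. The degree $[F(\zeta):F]$ is prime to $\ell$, so this extension again has group $G$, and the norm shows that $A_*\to A_*(L(\zeta)/F(\zeta))$ is injective. We may use the images of $u$ and $\epsilon$ as the corresponding classes over $F(\zeta)$. Then \eqref{eq:claim} follows from the previous case.

By \eqref{eq:claim}, the image of $K_*(F)$ lies in $A_*[x]\cap(A_*\oplus A_*\epsilon)=A_*$, and the symbols map onto $A_*$. By \eqref{eq:claim} and the mod $\ell$ version of \eqref{eq:les}, the composite
\[
xA_*[x]\xrightarrow{\partial}\pi^G_{*-1}K_h\to(\pi^G_{*-1}K_h)/\ell\subset\bar\pi^G_{*-1}K_h
\]
is injective. An injection of $\bbF_\ell$-vector spaces has a retraction, and this gives a retraction of $\partial$.
\end{proof}

Let $K'_n$ be the kernel of the resulting surjection $K_n(F)\to A_n$. By \eqref{eq:les}, it is the image of $\pi_nK(L)_{hG}\to K_n(F)$. The lemma gives a decomposition
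\begin{equation}\label{eq:orbits}
\pi^G_nK_h\cong K'_n\oplus\bigoplus_{i\ge1}\partial(A_{n+1-2i}\,x^i).
\end{equation}

\subsection{The \texorpdfstring{$RO(G)$}{RO(G)}-graded groups}

\begin{theorem}\label{thm:prime}
Let $V\in RO(G)$, and write $|V|=n$ and $|V^G|=n+2b$. Then
\[
\pi^G_VK_G(L)\cong\begin{cases}\displaystyle K_n(F)\oplus\bigoplus_{i=1}^{b}A_{n+2i},&b\ge0,\\[3ex]\displaystyle K'_n\oplus\bigoplus_{i=1}^{-b-1}A_{n+1-2i},&b<0.\end{cases}
\]
Equivalently, Theorem \ref{D} holds.
\end{theorem}
\begin{proof}
We first reduce to $V=n+b(2-\lambda)$. Every nontrivial irreducible representation is a tensor power $\lambda^j$ of the character $\lambda$, with $0<j<\ell$. Let $\phi\colon S^\lambda\to S^{\lambda^j}$ be the $j$th power map, and choose integers with $jj'+k\ell=1$. The stable map $j'\phi+k\tr_e^G(1)$ has underlying degree $1$ and degree $j'$ on geometric fixed points. Since $j'$ is a unit in $\pi_0\Phi=\bbF_\ell$, it induces an equivalence $S^\lambda\wedge K\simeq S^{\lambda^j}\wedge K$.

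For $V=n+b(2-\lambda)$ we have
\[
\pi^G_V\wt K=\bigoplus_{i\ge0}A_{n+2b-2i}\,a^bx^i,\qquad\pi^G_VK_h=u^b\,\pi^G_nK_h.
\]
By linearity of $\partial$, for $z\in A_*$ and $i\geq 0$,
\begin{equation}\label{eq:partial}
\partial(z\,a^bx^i)=\pm u^b\,\partial(z\,x^{i-b})\qquad\text{if }i\ge b.
\end{equation}

Suppose that $b<0$. Then $i-b\ge1$ for every $i\geq0$, so $\partial$ is injective in degrees $V$ and $V+1$. Thus $\pi^G_VK$ is the quotient of \eqref{eq:orbits} by the summands with index at least $-b$. This is the stated group.

Suppose that $b\ge0$. For $i\le b$, the class $z\,a^bx^i=z\,a^{b-i}u^i$ comes from $\pi_V^GK$. On the sum of the terms with $i>b$, the map $\partial$ is injective by \eqref{eq:partial}. Together with \eqref{eq:orbits}, this gives a short exact sequence
\[
0\to K'_n\,u^b\to\pi^G_VK\to\bigoplus_{i=0}^bA_{n+2i}\,a^iu^{b-i}\to0.
\]
Since $a$ annihilates transfers, there is a well-defined homomorphism
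\[
K_n(F)\oplus\bigoplus_{i=1}^bA_{n+2i}\to\pi^G_VK,\qquad(y,z_1,\dots,z_b)\mapsto y\,u^b+\sum_{i=1}^bz_i\,a^iu^{b-i}.
\]
It is an isomorphism by the short exact sequence above and Lemma \ref{lem:bott}.

Finally, we recall $\pi^G_W\HZ$ for $|W|\ne0$ from \cite[Theorem 8.1]{FL}. It is $\bbZ/\ell$ if $|W|<0$ and $|W^G|\ge0$ is even, or if $|W|>0$ and $|W^G|\le-3$ is odd. Otherwise it is zero. Taking $W=V-j$ shows that the Milnor terms above form the sum $\bigoplus_{j\ne n}A_j\otimes\pi^G_{V-j}\HZ$ of Theorem \ref{D}.
\end{proof}

\end{document}
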